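# The Low-SNR Capacity of Bandlimited Optical Intensity Channels with Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic capacity of the bandlimited optical intensity channel (BLOIC) at low SNR, or equivalently at large bandwidth. One formula covers all average and peak power constraints, uniformly in their ratio. Under an average constraint $\mathcal E$ alone, the capacity is asymptotic to $\mathcal E\sqrt{\Gamma W\log(1/\mathrm{SNR})/N_0}$, where $\Gamma=0.68698\ldots$ is a constant of Garsia, Rodemich and Rumsey. This is a loss of 2.32 dB against the discrete-time model. For a fixed peak-to-average ratio we also find the second term. In particular, Shannon's peak-limited bandlimited channel has capacity $Ws\,(1-\sqrt{2\kappa s/3}+o(\sqrt s))$ as its SNR $s$ tends to zero, where $\kappa\in(1.489,1.742)$ is the least energy lost in a bandlimited transition between the two peak levels. Finally, under an average constraint, the loss against the discrete-time model is bounded away from 0 dB uniformly over all SNRs and never exceeds $10\log_{10}e\approx4.34$ dB.

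## I. Introduction

### A. Background and Related Work

In an intensity-modulated optical link the input is nonnegative, its cost is its mean, and the devices limit its bandwidth. With Gaussian noise this gives the BLOIC. Hranilovic and Kschischang [2] bounded the rates of time-disjoint signaling over this channel. Zhou and Zhang [1] bounded the capacity itself under average, peak and combined constraints. Under the average constraint their bounds differ by 4.34 dB at high SNR. Wang, Zhou and Zhang [3] improved the lower bounds and disproved the first of the two conjectures in [1].

With only a peak constraint, the BLOIC is a DC shift of a channel studied by Shannon [4, Theorem 20]. He bounded its capacity at high SNR and showed that at low SNR it is asymptotic to $P/N_0$, where $P$ is the peak power. His high-SNR lower bound was improved in [5], [3], [6]. We know of no refinement of his low-SNR result. The model of [7], [8], in which the constraint is imposed before a low-pass filter, is a different channel.

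More is known about the discrete-time optical intensity channel (DTOIC). Lapidoth, Moser and Wigger [9] found its asymptotic capacity at both ends of the SNR range, except for one low-SNR constant, which Li [10] determined. To our knowledge, the low-SNR capacity of the average-limited BLOIC has been known only within the factor of two that follows from [1] and [10].

### B. Channel Model and Motivation

The channel is $Y(t)=X(t)+Z(t)$, where $Z$ is white Gaussian noise of one-sided density $N_0$. The input has spectrum in $[-W,W]$, satisfies $0\le X\le\mathcal A$, and has mean at most $\mathcal E$. We measure time in units of $1/(2W)$ and amplitude in units of $\sqrt{N_0W}$. The noise then has unit two-sided density, and the constraints become
$$\varepsilon=\mathcal E/\sqrt{N_0W}=\mathrm{SNR},\qquad a=\mathcal A/\sqrt{N_0W}\in(0,\infty].$$

A continuous function is *bandlimited to $\omega$* if it is a tempered distribution with spectrum in $[-\omega,\omega]$. *Bandlimited* alone means $\omega=1/2$. Let $J_n=[-n/2,n/2]$. A random bandlimited waveform $X$ is *admissible* if
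$$0\le X\le a,\qquad \limsup_{n\to\infty}\frac1n\,\mathrm E\int_{J_n}X\le\varepsilon .$$
The capacity is $\mathcal C=2Wc(\varepsilon,a)$ nats per second, where
$$c(\varepsilon,a)=\sup_{X\text{ admissible}}\ \limsup_{n\to\infty}\frac1n I(X;Y_{J_n}).$$
This is the information-rate definition of [1], [4], written for the received waveform instead of its Nyquist samples. Stationarity is not assumed.

Replacing $X$ by $a-X$ with probability $1/2$ makes the mean $a/2$ and does not reduce the information. We may therefore assume that
$$p=\varepsilon/a\le 1/2 .$$
The case $p=1/2$ is the peak constraint alone. The case $p=0$ is the average constraint alone, and we write $c(\varepsilon)=c(\varepsilon,\infty)$.

A central question in [1] is how much the DTOIC overstates the capacity by ignoring the waveform between samples. Conjecture 2 there predicts a strict loss at high SNR.

### C. Our Contribution

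1. Theorem 1 gives the capacity to within a factor $1+o(1)$ in every regime where the spectral efficiency tends to zero.
2. Theorem 2 gives the second term for a fixed peak-to-average ratio, which includes Shannon's channel. This term has order $s^{3/2}$, whereas it is $O(s^2)$ in discrete time.
3. Theorem 3 proves the strict loss at every SNR, with a uniform margin.

Section II states the results, Section III compares them with known bounds, and Section IV lists what remains open. The proofs are in the appendices. Logarithms are natural, $L=\log(1/\varepsilon)$, $\|\cdot\|$ is the $L^2$ norm, and $C$ is a constant that may change from line to line.

## II. Methods and Results

### A. Preliminaries

For any output law $Q$,
$$I(X;Y)=\mathrm E\,D(P_{Y|X}\|Q)-D(P_Y\|Q).\tag{1}$$
In particular, $I(X;Y)\le\frac12\mathrm E\|X-x_0\|^2$ for any fixed $x_0$. Mutual information is concave in the input law and subadditive over disjoint observation intervals.

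We use Bernstein's inequality, Poisson summation, and the following factorization [11]: a nonnegative integrable function bandlimited to $\omega$ equals $|g|^2$ for some $g\in L^2$ bandlimited to $\omega/2$.

Let $c_D(\varepsilon)=\sup\{I(S;S+Z):S\ge0,\ \mathrm ES\le\varepsilon\}$, with $Z\sim\mathrm N(0,1)$, be the DTOIC capacity. It is concave and strictly increasing. By [9], [10],
$$c_D(\varepsilon)\sim\varepsilon\sqrt{L/2}\quad(\varepsilon\to0),\qquad c_D(\varepsilon)=\log\varepsilon+\tfrac12\log\tfrac{e}{2\pi}+o(1)\quad(\varepsilon\to\infty).\tag{2}$$

The converses localize the input with the following windows. Let $\delta\in(0,1/2)$ and $\sigma=1+2\delta$. Let $\varphi$ be an even Schwartz probability density bandlimited to $\delta$. Choose $\ell_0$ with $\int_{-\ell_0}^{\ell_0}\varphi\ge1/\sigma$, and put
$$w_B=\sigma\,\mathbf 1_{J_{B+2\ell_0}}*\varphi .$$
Then $0\le w_B\le\sigma$, $w_B\ge1$ on $J_B$, and $\int w_B=\sigma(B+2\ell_0)$.

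An admissible $X$ satisfies $\mathrm E\int_{J_n}X\le\sigma\varepsilon n+O(1)$. Hence, for every rapidly decreasing $k\ge0$,
$$\mathrm E\int X\cdot(\mathbf 1_{J_n}*k)\le\sigma\varepsilon n\int k+O(1).\tag{3}$$
In particular, the product of $X$ with any translate of $w_B$ is almost surely integrable and bandlimited to $\sigma/2$.

### B. The First-Order Capacity

Let $\mathcal P$ be the set of nonzero, nonnegative, integrable, bandlimited pulses. Define
$$K=\sup_{y\in\mathcal P}\frac{\|y\|^2}{\|y\|_1^2},\qquad \Psi(b)=\sup\left\{\frac{\|y\|^2}{2\|y\|_1}:\ y\in\mathcal P,\ y\le b,\ \|y\|^2\le2\right\}.$$

Garsia, Rodemich and Rumsey [12] maximized $\int|R|^2$ over continuous positive definite functions $R$ that vanish outside $[-1,1]$ and have $R(0)=1$. The maximum is $\Gamma=0.68698\ldots$. By Plancherel's theorem, $K=\Gamma/2=0.34349\ldots$. We use [12] only for this numerical value.

*Lemma 1:* We have $K\le1/2$, and:

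1. $\min\{\|y\|^2/2,\,1\}\le\Psi(b)\|y\|_1$ for all $y\in\mathcal P$ with $y\le b$.
2. $\Psi$ is positive, nondecreasing and continuous, and $\Psi(b)\sim b/2$ as $b\to0$.
3. $\Psi(b)=\sqrt{K/2}$ for $b\ge1/\sqrt{2K}\approx1.207$.

*Proof:* See Appendix A.

*Theorem 1:* As $\varepsilon\to0$, uniformly over $2\varepsilon\le a\le\infty$,
$$c(\varepsilon,a)=(1+o(1))\,(1-p)\,\varepsilon\sqrt L\;\Psi\!\left(a/\sqrt L\right).$$

*Proof:* See Appendices B and C.

The formula has the form of a capacity per unit cost [13], with one change. A pulse $x$ costs $\|x\|_1$ and carries $\|x\|^2/2$ nats, but only up to the roughly $L$ nats needed to specify its position. Sparse on-off keying attains the formula.

*Corollary 1:* Under an average constraint alone, $c(\varepsilon)\sim\varepsilon\sqrt{KL/2}\sim c_D(\sqrt K\,\varepsilon)$. Equivalently,
$$\mathcal C\sim\mathcal E\sqrt{\frac{\Gamma W}{N_0}\log\frac1{\mathrm{SNR}}}.$$

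### C. The Second-Order Capacity Under a Peak Constraint

A *transition* is a bandlimited function $f:\mathbb R\to[0,1]$ with $f(-\infty)=0$ and $f(+\infty)=1$. Put
$$\psi(u)=u(1-u),\qquad \kappa=4\inf_{f\text{ a transition}}\int\psi(f).$$

*Theorem 2:* Fix $p\in(0,1/2]$ and let $s=p(1-p)a^2$. As $a\to0$,
$$c(pa,a)=\frac s2\left(1-\sqrt{\frac{2\kappa s}{3}}+o(\sqrt s)\right).$$

*Proof:* See Appendices D and E.

*Proposition 1:* $1.489<\kappa<1.742$, and hence $0.996<\sqrt{2\kappa/3}<1.078$.

*Proof:* See Appendix F.

Taking $p=1/2$ and removing the DC term gives the following.

*Corollary 2:* As $W\to\infty$, the Gaussian channel with inputs bandlimited to $W$ and $|X(t)|\le\sqrt P$ has capacity
$$\frac{P}{N_0}\left(1-\sqrt{\frac{2\kappa P}{3N_0W}}+o(W^{-1/2})\right).$$

The square root comes from two competing losses. Suppose that the input holds each level for time $T$. Its transitions waste a fraction $\kappa/(2T)$ of the variance, and its correlation wastes a fraction $sT/3$ of the rate. The converse shows that no input does better than the best choice of $T$. Charging a fixed energy to each transition is an idea from the theory of phase boundaries [14].

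### D. The Loss at Every SNR

*Theorem 3:* There is a constant $\theta<1$ such that
$$c_D(\varepsilon/e)\le c(\varepsilon)\le c_D(\theta\varepsilon)\qquad\text{for all }\varepsilon>0 .$$

*Proof:* See Appendix G.

The lower bound applies the method of Shamai, Ozarow and Wyner [15] to the S2 pulse of [1]. The new part is the upper bound. Letting $\varepsilon\to\infty$ in it gives the strict loss predicted by Conjecture 2 of [1].

## III. Comparisons of Bounds

*Average constraint.* The upper bounds of [1] pass through $c\le c_D$. By Corollary 1, $c_D$ exceeds the low-SNR capacity by the factor $1/\sqrt K=1.706$, which is 2.32 dB in optical power.

The ISI-free scheme of [1, Appendix E] achieves $c_D/2$, which is asymptotically 85.3% of the capacity. Its S2 pulse has $\|y\|^2/\|y\|_1^2=1/3$. Used as in Appendix C, the same pulse achieves 98.5%.

A nearly optimal pulse is $y=g^2$, where $\hat g(\xi)=1+tP_2(4\xi)$ for $|\xi|\le1/4$ and $P_2$ is the Legendre polynomial. Direct integration gives
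$$\frac{\|y\|^2}{\|y\|_1^2}=\frac{1/3-t/15+t^2/35+2t^4/385}{(1+t^2/5)^2},$$
which equals $0.34347$ at $t=-0.3$.

*Both constraints.* To first order, the peak constraint is inactive once $a\ge1.21\sqrt L$. When $a=o(\sqrt L)$, the capacity is asymptotic to $\varepsilon(a-\varepsilon)/2$, and the bandwidth constraint costs nothing to first order.

*Fixed peak-to-average ratio.* The discrete-time capacity is $s/2-O(s^2)$, by (9) below. Theorem 2 shows that the BLOIC approaches its infinite-bandwidth limit much more slowly. To come within a fraction $\eta$ of that limit it needs bandwidth of order $\eta^{-2}$, where the discrete-time model suggests $\eta^{-1}$. In the terminology of [16], Shannon's peak-limited channel has wideband slope zero.

The scheme in Appendix E redraws its clock phase from time to time. With a fixed clock, the same calculation gives the larger loss $\sqrt{\kappa s}$ in place of $\sqrt{2\kappa s/3}$.

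## IV. Discussions

We have not determined the high-SNR constant. Theorem 3 proves the inequality in Conjecture 2 of [1], but it does not address the existence of the limit in that conjecture. The constant $\theta$ comes from a compactness argument and is not explicit. Corollary 1 shows that $\theta\ge\sqrt K=0.586\ldots$.

The constant $\kappa$ is defined by an extremal problem that we have bounded but not solved. Finally, the error terms in our proof of Theorem 1 decay only with $L$, so that formula should not be read as a numerical approximation at moderate SNR.

## Appendix A: Proof of Lemma 1

Write $y\in\mathcal P$ as $|g|^2$ with $g$ bandlimited to $1/4$. The Cauchy–Schwarz inequality gives $\|y\|_\infty\le\|y\|_1/2$. Hence $K\le1/2$.

Part 1 is the definition of $\Psi$ when $\|y\|^2\le2$. Otherwise, apply the definition to $\sqrt2\,y/\|y\|$.

Scaling a pulse shows that $\Psi(tb)\ge t\Psi(b)$ for $0<t<1$. Since $\Psi$ is also nondecreasing, it is continuous. Clearly $0<\Psi(b)\le b/2$. The flat pulse $y_T=\mathbf 1_{J_T}*\varphi$ satisfies
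$$\sum_k y_T(t-kT)=1,\qquad\|y_T\|_1=T,\qquad\int_{J_T}y_T^2=T-O(1).\tag{4}$$
The pulse $by_T$ is feasible when $b^2T\le2$. Letting $b\to0$ and then $T\to\infty$ proves part 2.

For feasible $y$ we have $\|y\|^2/(2\|y\|_1)\le\|y\|\sqrt K/2\le\sqrt{K/2}$. Now take a maximizing sequence for $K$, scaled so that $\|y\|^2=2$. Along it, $\|y\|_\infty\le\|y\|_1/2\to1/\sqrt{2K}$. Together with continuity, this proves part 3. ∎

## Appendix B: Converse for Theorem 1

Put $u=X/a$. When $a<\infty$, the identity $(u-p)^2=p^2+(1-2p)u-\psi(u)$ gives
$$\mathrm E\int_{J_n}(X-\varepsilon)^2\le ns-a^2\,\mathrm E\int_{J_n}\psi(u)+o(n),\qquad s=\varepsilon(a-\varepsilon).\tag{5}$$
Hence $c\le s/2$. This will suffice when $a=o(\sqrt L)$.

For larger $a$, fix $\delta$ and choose $B\ge1$ with $B+2\ell_0\le\sigma B$. Write $\Psi=\Psi(a/\sqrt L)$, and define the local mass
$$m(\tau)=\int X(t)\,w_B(t-\tau)\,dt .$$

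*Lemma 2:* For $\varepsilon\le1/e$ and every $\tau$,
$$I(X;Y_{\tau+J_B})\le\left(\sigma\sqrt L\,\Psi+C\right)\mathrm E\,m(\tau)+\varepsilon,$$
where $C$ depends only on the window $w_B$.

*Proof:* Write $m=m(\tau)$. Let $X_\tau$ be the restriction of $X$ to the block $\tau+J_B$, and let $v=Xw_B(\cdot-\tau)$. Unless it vanishes identically, the function $y(t)=v(t/\sigma)/(\sigma\sqrt L)$ lies in $\mathcal P$. It satisfies
$$y\le a/\sqrt L,\qquad\|y\|_1=m/\sqrt L,\qquad\|y\|^2=\|v\|^2/(\sigma L).$$
Since $\|X_\tau\|\le\|v\|$, part 1 of Lemma 1 gives
$$\min\{\|X_\tau\|^2/2,\ L\}\le\sigma\sqrt L\,\Psi\,m.\tag{6}$$

Let $F$ be the indicator of $\|X_\tau\|^2>2L$, and let $q=\Pr(F=1)$. Then
$$H(F)\le q\log(e/q)=qL+q\log(e\varepsilon/q)\le qL+\varepsilon .$$
Writing $Y$ for the output on the block, we obtain
$$\begin{aligned}I(X;Y)&\le H(F)+\tfrac12\mathrm E\left[\|X_\tau\|^2;F=0\right]+q\,I(X;Y|F=1)\\&\le\mathrm E\min\{\|X_\tau\|^2/2,\ L\}+\varepsilon+q\,I(X;Y|F=1).\end{aligned}$$
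It remains to bound the last term by $C\,\mathrm Em$.

On $F=1$, inequality (6) and $\Psi\le1/2$ give $m\ge1$. Since $|\hat v|\le m$ and $v$ is bandlimited to $\sigma/2$, both $|v|$ and $|v'|$ are at most $Cm$. The window is at least $1$ on the block, so $|X|$ and $|X'|$ are at most $Cm$ there.

Split the block into $N=\lceil m\rceil$ equal parts. On each part, replace $X$ by its value at the left endpoint, rounded to an integer. The resulting step function $\hat X$ satisfies $\|X_\tau-\hat X\|^2\le C$.

Given $N$, the first value of $\hat X$ has at most $CN$ possibilities, and each later value has at most $C$. A positive integer variable has entropy at most its mean. Thus $H(\hat X|F=1)\le C\,\mathrm E[m|F=1]$, and
$$I(X;Y|F=1)\le H(\hat X|F=1)+\tfrac12\mathrm E\left[\|X_\tau-\hat X\|^2\,\middle|\,F=1\right]\le C\,\mathrm E[m|F=1].$$
Multiplying by $q$ completes the proof. ∎

Cover $J_n$ by consecutive blocks, and average over the offset of this partition. This gives
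$$I(X;Y_{J_n})\le\frac1B\int_{J_{n+B}}I(X;Y_{\tau+J_B})\,d\tau .$$
By (3), $\int_{J_{n+B}}\mathrm E\,m(\tau)\,d\tau\le\sigma^3\varepsilon nB+O(1)$. Hence
$$c(\varepsilon,a)\le\sigma^4\varepsilon\sqrt L\,\Psi(a/\sqrt L)+C_\delta\,\varepsilon.\tag{7}$$

To prove the uniform statement, it suffices to consider sequences along which $\varepsilon\to0$ and $a/\sqrt L\to b\in[0,\infty]$.

- If $b>0$, then $p\to0$. The converse follows from (7) on letting $\delta\to0$.
- If $b=0$, the claimed formula is asymptotic to $s/2$ by Lemma 1. The converse follows from (5). ∎

## Appendix C: Achievability for Theorem 1

We first bound the information in a binary input. Let $S$ be Bernoulli$(q)$ and let $d>0$. Keeping only the contribution of $S=1$ gives
$$\begin{aligned}I(S;dS+Z)&\ge-q\,\mathrm E\log\left(q+(1-q)e^{-d^2/2-dZ}\right)\\&\ge q\left(\min\{\log(1/q),\,d^2/2\}-d-\log2\right).\end{aligned}\tag{8}$$
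Also, with $\nu=q(1-q)d^2$,
$$I(S;dS+Z)\ge\frac\nu2\left(1-\nu e^{d^2}\right).\tag{9}$$
To see (9), apply (1) with $Q=\mathrm N(qd,1)$. The first term is $\nu/2$. The second is at most
$$\chi^2(P_Y\|Q)=\mathrm E\,e^{AA'}-1\le\tfrac12\nu^2e^{d^2},$$
where $A$ and $A'$ are independent copies of $d(S-q)$.

For $y\in\mathcal P$, put
$$\lambda=\int_{J_T}y^2-\sum_{k\ne0}\int y(t)y(t-kT)\,dt .$$

*Lemma 3:* Let $\lambda>0$ and $X=\alpha\sum_kS_k\,y(t-kT)$, with $S_k$ i.i.d. Bernoulli$(q)$. Then $X$ has information rate at least $T^{-1}I(S;\alpha\sqrt\lambda\,S+Z)$.

*Proof:* Condition on the symbols whose slots $kT+J_T$ are not contained in $J_n$. Restrict the other translates of $y$ to $J_n$. By Gershgorin's theorem, their Gram matrix is at least $\lambda$ times the identity. The output can therefore be degraded to $(\alpha\sqrt\lambda\,S_k+Z_k)_k$ with independent standard Gaussian $Z_k$. ∎

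*Case $b>0$.* Take a nearly optimal pulse for $\Psi(b)$, scaled down slightly so that $\|y\|_\infty<b$ and $\|y\|^2<2$. Since $y$ and $y'$ are integrable, $\sum_k\sup_{[k,k+1]}y<\infty$. Hence, as $T\to\infty$,
$$\sup_t\sum_ky(t-kT)\to\|y\|_\infty,\qquad\lambda\to\|y\|^2 .$$

Fix a large $T$, and take $\alpha=\sqrt L$ and $q=\varepsilon T/(\sqrt L\|y\|_1)$. Far enough along the sequence, the input is admissible and $\log(1/q)\ge L\ge\lambda L/2$. Lemma 3 and (8) give
$$c\ge(1-o(1))\,\varepsilon\sqrt L\,\frac{\lambda}{2\|y\|_1}.$$
The last factor can be made arbitrarily close to $\Psi(b)$.

*Case $b=0$.* Take $y=y_T$, $\alpha=a$ and $q=p$. By (4), the input is admissible and $\lambda=T-O(1)$. In (9) we have $\nu=s\lambda$ and
$$\nu e^{d^2}\le\varepsilon aTe^{a^2T}\to0,$$
because $a^2=o(L)$. Thus $c\ge(1-o(1))\,s\lambda/(2T)$. Letting $T\to\infty$ finishes the proof. ∎

## Appendix D: Converse for Theorem 2

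### 1) Completing a waveform to a transition

Let $U$ be the unit step, $\Phi(t)=\int_{-\infty}^t\varphi$, and $r=|\Phi-U|$. For a bandlimited $u:\mathbb R\to[0,1]$ and $t_0<t_1$, define
$$v(t)=u(t)\left[\Phi(t-t_0)-\Phi(t-t_1)\right]+\Phi(t-t_1).\tag{10}$$
Then $0\le v\le1$, $v$ is bandlimited to $\sigma/2$, and $v-U$ and $v'$ decrease rapidly. So $v(t/\sigma)$ is a transition.

Compare $v$ with the function obtained from (10) by putting $U$ in place of $\Phi$. Since $\psi$ is 1-Lipschitz on $[0,1]$,
$$\frac{\kappa}{4\sigma}\le\int\psi(v)\le\int_{t_0}^{t_1}\psi(u)+\int u(t)\,r(t-t_0)\,dt+\int(1-u(t))\,r(t-t_1)\,dt.\tag{11}$$

### 2) The cost of decorrelation

*Lemma 4:* Let $0<\kappa_1<\kappa/4$. There is a constant $C_1$ such that, for every bandlimited $u:\mathbb R\to[0,1]$ and all $0<\tau<n$,
$$\int_{-n/2}^{n/2-\tau}\left(u(t+\tau)-u(t)\right)^2dt\le\left(C_1+\frac{\tau}{\kappa_1}\right)\int_{J_n}\psi(u)+C_1 .$$

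*Proof:* Choose $\delta$, then $\ell\ge1$ and $\gamma\in(0,1/50)$, so that
$$\frac\kappa{4\sigma}-4\gamma-2\int_{|t|>\ell}r\ge\kappa_1 .$$
Put $\mu(t)=\int_{t-\ell}^{t+\ell}\psi(u)$ and $t'=t+\tau$. We claim that
$$(u(t')-u(t))^2\le2\psi(u(t))+2\psi(u(t'))+\frac{\mu(t)+\mu(t')}{\gamma}+\frac1{\kappa_1}\int_t^{t'}\psi(u).\tag{12}$$

If $u(t)$ and $u(t')$ are both at most $1/2$, or both at least $1/2$, the first two terms suffice. If $\mu(t)$ or $\mu(t')$ exceeds $\gamma$, the third term suffices.

In the remaining case we may assume $u(t)<1/2<u(t')$, after replacing $u$ by $1-u$ if necessary. Bernstein's inequality gives $|u'|\le\pi/2$. If $u$ took the value $1/2$ in $[t-\ell,t+\ell]$, we would have
$$\mu(t)\ge\tfrac14\left(\tfrac14-\tfrac{\pi^2}{64}\right)>\tfrac1{50}.$$
So $u<1/2$, and hence $u\le2\psi(u)$, throughout that interval. In the same way, $1-u\le2\psi(u)$ throughout $[t'-\ell,t'+\ell]$.

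Apply (11) with $t_0=t$ and $t_1=t'$. Each of its last two terms is at most $2\gamma+\int_{|t|>\ell}r$. Therefore $\int_t^{t'}\psi(u)\ge\kappa_1$, which proves (12). Integrating (12) over $t$ proves the lemma. ∎

### 3) The information bound

Let $u=X/a$, let $\tilde X=X-pa$ on $J_n$, and put $D=\int_{J_n}\psi(u)$. Let $\Lambda$ be the operator on $L^2(J_n)$ with kernel $\beta(1-|t-t'|/T)_+$, where $\beta T<1$. It is of trace class and satisfies
$$0\preceq\Lambda\preceq\beta T,\qquad\operatorname{tr}\Lambda^2\le2n\beta^2T/3 .$$

In (1), take $Q$ Gaussian with mean $pa$ and covariance $(\mathrm{Id}-\Lambda)^{-1}$. Using $-x-\log(1-x)\le x^2/(2(1-x))$ for $0\le x<1$, we obtain
$$2I(X;Y_{J_n})\le\mathrm E\|\tilde X\|^2-\mathrm E\langle\tilde X,\Lambda\tilde X\rangle+\frac{n\beta^2T}{3(1-\beta T)}.\tag{13}$$

Write $2xx'=x^2+x'^2-(x-x')^2$ and apply Lemma 4 at each lag $\tau\in(0,T)$. This gives
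$$\langle\tilde X,\Lambda\tilde X\rangle\ge\beta T\|\tilde X\|^2-a^2\beta\left(\frac{C_1T}2+\frac{T^2}{6\kappa_1}\right)D-O(1),$$
where $O(1)$ is independent of $n$.

Substitute this and (5) into (13), and choose
$$\frac1\beta=T+\frac{C_1T}{2}+\frac{T^2}{6\kappa_1}.$$
With this choice the terms in $\mathrm ED$ cancel exactly, leaving
$$2c\le s-\beta Ts+\frac{\beta^2T}{3(1-\beta T)}.$$

Take $T=\sqrt{6\kappa_1/s}$. Then $\beta=s(1+O(\sqrt s))$, and
$$2c\le s-\tfrac23s^2T+O(s^2)=s\left(1-\sqrt{8\kappa_1s/3}\right)+O(s^2).$$
Letting $\kappa_1\uparrow\kappa/4$ proves the converse. ∎

## Appendix E: Achievability for Theorem 2

We need a weak-signal estimate of the kind studied in [17], with an error that does not depend on the dimension.

*Lemma 5:* Let $X$ be a random signal with covariance operator $\Sigma$ and $\|X-\mathrm EX\|\le\varrho\le1$. In unit white Gaussian noise,
$$I(X;Y)\ge\tfrac12\operatorname{tr}\Sigma-\tfrac14\operatorname{tr}\Sigma^2-C\varrho^6,$$
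with an absolute constant $C$.

*Proof:* Assume $\mathrm EX=0$. Let $Q$ be the law of the noise, and write $dP_Y/dQ=1+z$. For $z\ge-1$,
$$(1+z)\log(1+z)\le z+z^2/2+|z|^3/2 .$$
We have $\mathrm E_Qz=0$. With $X'$ an independent copy of $X$,
$$\mathrm E_Qz^2=\mathrm E\,e^{\langle X,X'\rangle}-1\le\tfrac12\operatorname{tr}\Sigma^2+\varrho^6 .$$
Since $\mathrm EX=0$,
$$z=\mathrm E_X\left[e^{\langle X,Y\rangle-\|X\|^2/2}-1-\langle X,Y\rangle\right].$$
For each fixed $X$, the bracket has $L^3(Q)$ norm at most $C\varrho^2$. Hence $\mathrm E_Q|z|^3\le C\varrho^6$, and the lemma follows from (1). ∎

### 1) The input

Apply (10) to a nearly optimal transition $u$. The last two terms of (11) tend to zero as $t_0\to-\infty$ and $t_1\to\infty$. Taking $\delta$ small and rescaling time, we obtain a transition $f$ for which $\kappa_2=\int\psi(f)$ is arbitrarily close to $\kappa/4$, and $f-U$ and $f'$ decrease rapidly.

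Fix this $f$ and an integer $N\ge5$, and put $T=\sqrt{6\kappa_2/s}$. Below, $O(\cdot)$ may depend on $f$ and $p$ but not on $N$, and $o(\cdot)$ refers to $s\to0$ with $N$ fixed.

Divide time into frames $[jNT,(j+1)NT)$. Let the $\Theta_j$ be independent and uniform on $[0,T]$. Place cuts at the frame boundaries and at
$$jNT+\Theta_j+kT,\qquad k=1,\dots,N-2 .$$
The segments between cuts have lengths in $[T,2T]$. Give them independent Bernoulli$(p)$ levels, and call the resulting step function $V$. Let $M_j$ consist of $\Theta_j$ and the levels in frame $j$. The $M_j$ are independent.

If $\Delta_i$ is the jump of $V$ at the cut $t_i$, define
$$u=f'*V=V+\sum_i\Delta_i\,(f-U)(\cdot-t_i).$$
This function is bandlimited, and $\mathrm Eu(t)=p$.

Let $t_i$ be the cut nearest to $t$. Up to an error of at most $\omega=O(T^{-3})$, the value $u(t)$ equals $0$ or $1$ if $\Delta_i=0$, and equals $f(t-t_i)$ or $1-f(t-t_i)$ otherwise. Thus $-\omega\le u\le1+\omega$. Since $p\le1/2$, the input
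$$X=pa+a_1(u-p),\qquad a_1=a(1-\omega/p),$$
takes values in $[0,a]$ and is admissible.

### 2) Reduction to one frame

Let $X_j$ and $Y_j$ be the input and output on frame $j$. By independence of the $M_j$, the information rate is at least $I(M_0;Y_0)/(NT)$, and
$$I(M_0;Y_0)=I(X_0;Y_0)-I(X_0;Y_0|M_0).$$

Delete from $u$ the terms of all cuts that are not interior to frame $0$. On that frame, what remains is a function of $M_0$, and the deleted part has squared norm $O(1)$. Hence $I(X_0;Y_0|M_0)=O(s)$.

### 3) The covariance

Let $\Sigma$ be the covariance of $X_0$. We have $\operatorname{Var}u(t)=p(1-p)-\mathrm E\psi(u(t))$. The closed frame contains $N$ cuts, and each carries a jump with probability $2p(1-p)$. Therefore
$$\operatorname{tr}\Sigma\ge sN(T-2\kappa_2)-o(s).$$

Let $\Sigma_V$ be the covariance of $a_1V$ on the frame. Its kernel is $p(1-p)a_1^2$ times the probability that $t$ and $t'$ lie in the same segment. This probability is $(1-|t-t'|/T)_+$ for $t,t'\in[T,(N-1)T]$, and it always vanishes for $|t-t'|>2T$. Hence
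$$\operatorname{tr}\Sigma_V^2\le s^2T^2(2N/3+16).$$

On the frame, $\|u-V\|^2=O(N)$ and $\|V-p\|^2\le NT$. So $\Sigma-\Sigma_V$ has Hilbert–Schmidt norm $O(sN\sqrt T)$. Since $s^2T^2=6\kappa_2s$, it follows that
$$\operatorname{tr}\Sigma^2\le4N\kappa_2s+O(s)+o(s).$$

Apply Lemma 5 with $\varrho^2=a^2NT$, for which $\varrho^6=o(s)$. We obtain
$$I(M_0;Y_0)\ge\tfrac12sN(T-4\kappa_2)-O(s)-o(s).$$
Dividing by $NT$ gives
$$c\ge\frac s2\left(1-\sqrt{8\kappa_2s/3}\right)-O\!\left(s^{3/2}/N\right)-o(s^{3/2}).$$
Now let $s\to0$, then $N\to\infty$, and then $\kappa_2\to\kappa/4$. ∎

## Appendix F: Proof of Proposition 1

For a transition $f$, put $F=2f-1$ and $\mathcal J=\int(1-F^2)=4\int\psi(f)$. If $\mathcal J<\infty$, then $1-F^2$ is integrable and bandlimited to $1$. Poisson summation gives
$$\mathcal J=\sum_{k\in\mathbb Z}\left(1-F(k+t)^2\right)\qquad\text{for every }t.\tag{14}$$

### 1) Upper bound

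Vaaler [18, Lemma 5] showed that the odd function
$$G(x)=\frac{\sin^2\pi x}{\pi^2}\left(\sum_{k\ne0}\frac{\operatorname{sgn}k}{(x-k)^2}+\frac2x\right),$$
which is bandlimited to $1$, satisfies $|G|\le1$. It has $G(k)=\operatorname{sgn}k$ at the integers and $G(1/2)=8/\pi^2$. For $x>0$, the standard bound
$$\sum_{k\ge0}(x+k)^{-2}\le\frac1x+\frac1{2x^2}+\frac1{6x^3}$$
gives $1-G(x)\le1/(3\pi^2x^3)$. Taking $F(t)=G(t/2)$ in (14) yields
$$\kappa\le1+2\left(1-\frac{64}{\pi^4}\right)+\frac4{3\pi^2}\sum_{k\ge1}\left(k+\tfrac12\right)^{-3}<1.742 .$$

### 2) Lower bound

We may assume $\mathcal J<3/2$ and $F(0)=0$. After an arbitrarily small dilation of time, we may also assume that the spectrum of $F$ lies strictly inside $(-1/2,1/2)$.

Factor $1-F^2=|g|^2$, with $g$ bandlimited and $\|g\|^2=\mathcal J$. If $F(t)=0$ for some $|t|\ge1$, then
$$2=|g(0)|^2+|g(t)|^2\le\left(1+\left|\frac{\sin\pi t}{\pi t}\right|\right)\mathcal J\le\left(1+\frac1\pi\right)\mathcal J<2,$$
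which is impossible. So for $|t|\ge1$, the function $d(t)=1-\operatorname{sgn}(t)F(t)$ satisfies $0\le d\le1-F^2\le1$. By (14), it is summable on these parts of $\mathbb Z$ and $\mathbb Z+\frac12$.

For $k\ge1$, let $x_k=2k-\frac12$ and
$$\omega_k=\frac1\pi\int_0^\pi\frac{\sin k\vartheta}{\sin(\vartheta/2)}\,d\vartheta=\frac4\pi\sum_{i=0}^{k-1}\frac{(-1)^i}{2i+1}\in\left(0,\frac4\pi\right].$$
As distributions on $(-\pi,\pi)$,
$$\sum_{k\ge1}\omega_k\sin k\vartheta=\mathrm{p.v.}\,\frac1{2\sin(\vartheta/2)}=2\sum_{k\ge1}\sin x_k\vartheta .$$
The first equality is a Fourier series, and the second follows by summing a geometric series. Consequently, every Schwartz function $y$ with spectrum inside $(-1/2,1/2)$ satisfies
$$\sum_{k\ge1}\omega_k\left[y(k)-y(-k)\right]=2\sum_{k\ge1}\left[y(x_k)-y(-x_k)\right].$$

Apply this to $y(t)=F(t)\chi(t/M)$, where $\chi$ is an even bandlimited Schwartz function with $\chi(0)=1$, and let $M\to\infty$. The sums $\sum_{k\ge1}\chi(k/M)$ and $2\sum_{k\ge1}\chi(x_k/M)$ are both midpoint sums for $\int_{1/2}^\infty\chi(t/M)\,dt$, so their difference tends to zero. Moreover,
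$$\sum_{k\ge1}(\omega_k-1)=\frac4\pi\int_0^1\frac{x^2\,dx}{(1+x^2)^2}=\frac12-\frac1\pi,$$
and summation by parts shows that $\sum_k(\omega_k-1)\chi(k/M)$ tends to the same value. We obtain
$$\sum_{k\ne0}\omega_{|k|}\,d(k)=1-\frac2\pi+2\sum_{k\ge1}\left[d(x_k)+d(-x_k)\right]\ge1-\frac2\pi .$$
Thus $\sum_{k\ne0}d(k)\ge d_0$, where $d_0=\pi/4-1/2$.

The function $d(2-d)$ is increasing and concave on $[0,1]$ and vanishes at $0$. So (14) gives
$$\mathcal J=1+\sum_{k\ne0}d(k)\left(2-d(k)\right)\ge1+d_0(2-d_0)>1.4893 .$$
∎

## Appendix G: Proof of Theorem 3

### 1) Lower bound

Let the $S_k\ge0$ be bounded and i.i.d., with mean at most $\varepsilon$. Put $X=\sum_kS_kg(t-k)$, where $\hat g(\xi)=(1-2|\xi|)_+$. This input is admissible.

Condition on the symbols with $|k|>n/2-\sqrt n$. The signal due to the other symbols has energy $o(1)$ outside $J_n$. Giving the receiver the whole line therefore adds only $o(1)$ nats.

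Apply Gram–Schmidt orthogonalization to the remaining pulses. By the Kolmogorov–Szegő formula, each lies at distance at least
$$\exp\int_{-1/2}^{1/2}\log\hat g=1/e$$
from the span of its predecessors. Decoding the symbols in reverse order, as in [15], gives at least $I(S;S/e+Z)$ per symbol. Bounded inputs approach $c_D$, so $c(\varepsilon)\ge c_D(\varepsilon/e)$.

### 2) A finite-dimensional upper bound

Every integrable bandlimited $y$ satisfies
$$y(k-\tfrac12)+y(k+\tfrac12)=\sum_j\alpha_j\,y(k+j),\qquad\alpha_j=\frac{4(-1)^j}{\pi(1-4j^2)}.\tag{15}$$
Let $\eta_m=\sum_{|j|>m}|\alpha_j|$, so that $\eta_m\to0$. Define $G_m(\varepsilon)$ as the supremum of $I(\xi;\xi+Z)/(2m+1)$ over nonnegative random vectors $\xi=(\xi_{-m},\dots,\xi_m)$ satisfying
$$\mathrm E\xi_j\le\varepsilon\ \text{ for all }j,\qquad\mathrm E\Big(\sum_{|j|\le m}\alpha_j\xi_j\Big)^-\le\eta_m\varepsilon,\tag{16}$$
where $x^-=\max(-x,0)$. We claim that
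$$c(\varepsilon)\le G_m(\varepsilon')\qquad\text{for all }m\text{ and all }\varepsilon'>\varepsilon.\tag{17}$$

Let $X$ be admissible and put $v=Xw_n$. Since $w_n\ge1$ on $J_n$, an observation of $v$ in white noise can be degraded to $Y_{J_n}$. By the sampling theorem, this observation is equivalent to $(V_k+Z_k)_{k\in\mathbb Z}$, where $V_k=\sigma^{-1/2}v(k/\sigma)\ge0$.

By (15), $\sum_j\alpha_jV_{k+j}\ge0$ for every $k$. By Poisson summation and (3),
$$\sum_k\mathrm EV_k=\sigma^{1/2}\,\mathrm E\int v\le\sigma^{5/2}\varepsilon n+O(1).$$

Put $k_n=\sigma(n/2+\sqrt n)$. The samples with $|k|>k_n$ carry $o(1)$ nats. Indeed, they carry at most $\sum_{|k|>k_n}c_D(\mathrm EV_k)$, and $c_D(x)\le C\sqrt x$ by (2). Moreover, (3) gives
$$\mathrm EX(t)\le\sigma\,\mathrm E\int Xw_1(\cdot-t)=O(1+|t|),$$
while $w_n$ decreases rapidly with the distance from $J_n$.

Let $\xi=(V_{k+j})_{|j|\le m}$, with $k$ uniform on the integers satisfying $|k|\le k_n+m$. For large $n$, this vector satisfies (16) with $\sigma^2\varepsilon$ in place of $\varepsilon$. Apply subadditivity to each of the $2m+1$ partitions of the samples into consecutive blocks, average over the partitions, and use concavity. This gives $c(\varepsilon)\le\sigma G_m(\sigma^2\varepsilon)$. Letting $\delta\to0$ proves (17).

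### 3) A uniform gap away from zero

We show that, for every $\varepsilon_0>0$,
$$\inf_{\varepsilon\ge\varepsilon_0}\left[c_D(\varepsilon)-c(\varepsilon)\right]>0.\tag{18}$$

By (2), $c_D$ is uniformly continuous as a function of $\log\varepsilon$. If (18) fails, then (17) yields a sequence $\varepsilon_i\to\varepsilon_*\in[\varepsilon_0,\infty]$ such that $G_m(\varepsilon_i)\ge c_D(\varepsilon_i)-o(1)$ for every $m$.

Fix $m$ and take nearly optimal vectors $\xi^{(i)}$. Pass to a subsequence along which $\xi^{(i)}/\varepsilon_i$ converges weakly to a vector $\zeta\ge0$. Then $\mathrm E\zeta_j\le1$.

Differential entropy $h$ is upper semicontinuous under weak convergence with bounded first moments. To see this, write $-h$ as the divergence from a product Cauchy law plus the expectation of a uniformly integrable logarithm. There are two cases.

- **$\varepsilon_*<\infty$.** Then $\varepsilon_*\zeta$ attains $(2m+1)c_D(\varepsilon_*)$. So its output coordinates are independent, and each input coordinate is optimal for the DTOIC. The Gaussian characteristic function has no zeros, so the $\zeta_j$ are independent. The same fact and strict concavity of entropy show that the optimal law is unique. This law is nondegenerate because $c_D>0$. Its support contains $0$, since otherwise a downward shift would contradict the strict monotonicity of $c_D$.
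- **$\varepsilon_*=\infty$.** By (2), $h((\xi^{(i)}+Z)/\varepsilon_i)\ge2m+1-o(1)$. Hence $h(\zeta)\ge2m+1$, which forces the $\zeta_j$ to be independent unit exponentials.

In both cases the $\zeta_j$ are i.i.d. Their law does not depend on $m$, has finite mean, is nondegenerate, and has $0$ in its support. By (16) and Fatou's lemma,
$$\mathrm E\Big(\sum_{|j|\le m}\alpha_j\zeta_j\Big)^-\le\eta_m .$$
Letting $m\to\infty$, we find that an infinite i.i.d. sequence with this law satisfies $\sum_j\alpha_j\zeta_j\ge0$ almost surely.

This is impossible. We have $\alpha_2<0$, and $\Pr(\zeta_2>z_0)>0$ for some $z_0>0$. Independently of $\zeta_2$, the event
$$\sum_{j\ne2}|\alpha_j|\zeta_j<|\alpha_2|z_0$$
has positive probability: finitely many terms can be made small because $0$ is in the support, and the remaining tail is small by Markov's inequality. On the intersection of these two events, $\sum_j\alpha_j\zeta_j<0$. This proves (18).

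### 4) Conclusion

Since $\sqrt K\le1/\sqrt2<3/4$, Corollary 1 and (2) give an $\varepsilon_0>0$ such that $c(\varepsilon)\le c_D(3\varepsilon/4)$ for $\varepsilon\le\varepsilon_0$. For $\varepsilon\ge\varepsilon_0$, inequality (18) and the uniform continuity of $c_D$ in $\log\varepsilon$ give $c(\varepsilon)\le c_D(\theta\varepsilon)$ for some $\theta\in[3/4,1)$. ∎
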